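# A Short Proof of the Capacity Factor Theorem for Scheduling over a Noisy Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhong studied a network of queues whose scheduler hears about the queue lengths only through a noisy channel. They determined how the surviving fraction of the capacity region depends on the memories at the two ends of the channel. We give a short, self-contained proof of all four parts of their theorem. The three achievability statements, originally proved with three different policies, follow from a single one-step drift inequality. Its Lyapunov function is the usual quadratic minus a discounted value function. The converse follows from the cut argument of Hellman and Cover. The proof also sharpens the theorem: the encoder needs to remember only its last signal, it needs no memory if the receiver updates without lag, and the loss due to noise has an explicit lower bound.

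*Keywords*: scheduling, Max-Weight, noisy channel, finite memory, dynamic programming.

## 1 Introduction

The scheduler of a data center or a service system often acts on reports about its queues. When the reports are noisy, some service is wasted. One would like to know how much, and whether memory can recover it.

Xu and Zhong (2020), cited below as [XZ], made these questions precise in their model of Stochastic Processing under Imperfect Information. An *encoder* with $k$ bits of memory watches the queues and sends one signal per time slot over a channel. A *receiver* with $v$ bits of memory sees the channel output and chooses the schedule. The encoder can read the receiver's memory, and neither party knows the arrival rates. The *capacity factor* $\rho^*_{k,v}$ measures the largest scaled copy of the full-information capacity region that one pair of policies can stabilize.

### 1.1 Preview of Main Results

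The main theorem of [XZ] has four parts.

1. Encoder memory is useless when $v=0$.
2. For every finite $v$, encoder memory is useless beyond a threshold that depends only on the schedule set and the input alphabet.
3. The capacity factor tends to $1$ as $v\to\infty$.
4. On a noisy channel, it is below $1$ for every finite $v$.

We reduce the first three parts to a question that involves no queues: can the signals steer the receiver so that its average service is at least $\rho$ times any prescribed schedule? Stability implies that they can. Conversely, if they can, one stationary signalling rule stabilizes the queues up to the factor $\rho$. The proof of this converse needs no episodes, mixing estimates or fluid limits.

### 1.2 Organization

Sections 2 and 3 state the model and the theorem. Section 4 discusses earlier work, and Section 5 compares the two proofs. Sections 6–9 contain the entire proof. Appendix A deals with two modelling conventions in [XZ].

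### 1.3 Notation

Inequalities, positive parts and lower limits of vectors are taken coordinatewise. The unit vectors are $\mathbf e^{(i)}$, and $\mathbf 1$ is their sum. Logarithms are to base $2$.

## 2 The Model

**Queues.** There are $N$ queues, evolving by
$$
\mathbf Q(t)=(\mathbf Q(t-1)-\mathbf D(t))^+ +\mathbf A(t). \tag{1}
$$
The schedule $\mathbf D(t)$ lies in a finite set $\Pi\subset\mathbb Z_+^N$. As in Assumptions 1–3 of [XZ], $\Pi$ is closed under decreasing coordinates, contains every $\mathbf e^{(i)}$, and has at least two maximal elements. Put $b_i=\max_{\mathbf d\in\Pi}d_i$ and $b=\max_i b_i$.

The arrivals $\mathbf A(t)$ are i.i.d. with mean $\boldsymbol\lambda$, and independent of all other sources of randomness. For each $\boldsymbol\lambda\in[0,b]^N$, fix any arrival law on $\{0,\dots,b\}^N$ with that mean. This includes the Bernoulli arrivals of [XZ], and it supplies the rates above $1$ that are needed when $b>1$.

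**Channel.** The channel has finite alphabets $\mathcal X,\mathcal Y$ and a stochastic matrix $C$. Given the past and the signal $X(t)=x$, the message $Y(t)$ equals $y$ with probability $C_{x,y}$. The channel is *informative* if $C$ has two different rows.

**Policies.** The memories $M_e$ and $M_r$ take $2^k$ and $2^v$ values. With independent uniform variables $U_e(t),U_r(t)$, an encoding policy $\phi\in\Phi_k$ and an allocation policy $\psi=(\psi_a,\psi_m)\in\Psi_v$ act by
$$
\begin{aligned}
(X(t),M_e(t))&=\phi\big(\mathbf Q(t-1),\mathbf A(t-1),M_e(t-1),M_r(t-1),U_e(t-1)\big),\\
\mathbf D(t)&=\psi_a\big(Y(t),M_r(t-1),U_r(t-1)\big),\\
M_r(t)&=\psi_m\big(\widehat Y(t),M_r(t-1),U_r(t-1)\big).
\end{aligned}
$$
The dependence of $\phi$ on $M_r$ is the *memory-feedback* assumed in [XZ].

**Timing.** We treat two choices of the message $\widehat Y(t)$ that updates the memory.

- *Lagged timing*, which is analysed in [XZ]. Here $\widehat Y(t)$ is a channel output for $X(t-1)$. Given $X(t-1)$, it is independent of the past and of the other randomness of slot $t$.
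- *Lag-free timing*, which [XZ] mention in a footnote. Here $\widehat Y(t)=Y(t)$.

In both cases $\mathbf W=(\mathbf Q,\mathbf A,M_e,X,M_r)$ is a Markov chain.

In [XZ] the lagged message is simply written $Y(t-1)$. The conditional independence stated above is what makes their $\mathbf W$ Markov, as their definition of stability presupposes, and they use it in their Appendix A.5. It can fail if the very same sample has already been used to choose $\mathbf D(t-1)$. Our Appendix A.2 states what we can and cannot prove under that reading.

### 2.1 Performance Metric: Capacity Factor

The system is *stable* if, from every initial state, $\mathbf W$ enters a positive recurrent class with probability one. For irreducible chains this is positive recurrence. Admitting only irreducible chains, as [XZ] do, changes none of the results (Appendix A.1).

Let $\tilde\Lambda(\phi,\psi)$ be the set of arrival rates stabilized by $(\phi,\psi)$, and let
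$$
\Lambda=\{\boldsymbol\lambda\ge \mathbf 0:\boldsymbol\lambda<\boldsymbol\mu\text{ for some }\boldsymbol\mu\in\operatorname{conv}\Pi\}.
$$
With $\sup\emptyset=0$, define
$$
\rho^*(\phi,\psi)=\sup\{\rho\ge0:\rho\Lambda\subseteq\tilde\Lambda(\phi,\psi)\},\qquad
\rho^*_{k,v}=\sup_{\phi\in\Phi_k,\ \psi\in\Psi_v}\rho^*(\phi,\psi).
$$
The numbers $\rho^*_{k,v}$ lie in $[0,1]$ and are nondecreasing in $k$ and $v$. Infinite indices denote limits.

If $\mathbf d\in\Pi$ and $0\le\theta<1$, then $\theta\mathbf d<\theta\mathbf d+(1-\theta)\mathbf 1/N\in\operatorname{conv}\Pi$, so $\theta\mathbf d\in\Lambda$. Consequently
$$
\rho\,\mathbf d\in\tilde\Lambda(\phi,\psi)\qquad\text{for all }\mathbf d\in\Pi\text{ and }0\le\rho<\rho^*(\phi,\psi). \tag{2}
$$

## 3 Main Results

Set $K=\lceil\log|\mathcal X|\rceil$ under lagged timing and $K=0$ under lag-free timing.

**Theorem 1 (Capacity Factor Theorem).** *Let the channel be informative, and let $k\in\mathbb Z_+\cup\{\infty\}$.*

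1. *Memoryless receiver:* $\rho^*_{k,0}=\rho^*_{0,0}$.
2. *Finite-memory receiver: if $1\le v<\infty$ and $k\ge K$, then $\rho^*_{k,v}=\rho^*_{K,v}$.*
3. *Infinite-memory receiver:* $\rho^*_{k,\infty}=1$.
4. *Noisy channel: if $c=\min_{x,y}C_{x,y}>0$ and $v<\infty$, then*
$$
\rho^*_{k,v}\le 1-\frac{c^{2^v}}{Nb}<1 .
$$

This contains Theorem 1 of [XZ]. Their threshold in Item 2 is $\log|\mathcal F|+\log|\mathcal X|$, where $\mathcal F$ is the set of maximal schedules. Their Item 4 assumes an $\varepsilon$-majorizing channel $C=\varepsilon C^0+(1-\varepsilon)C^1$, with $C^0,C^1$ stochastic and $C^0$ entrywise positive. That assumption implies $c>0$.

**Remark.** Xu and Zhong ask whether $\rho^*_{0,v}=\rho^*_{\infty,v}$ for $1\le v<\infty$. Item 2 shows that this holds under lag-free timing.

## 4 Related Literature

We know of no earlier proof of the theorem other than that of [XZ], and we keep three of their ideas. The encoder is regarded as the decision maker and runs a version of the Max-Weight policy of Tassiulas and Ephremides (1992). A receiver is tested only at finitely many arrival rates, proportional to schedules. A receiver with a large memory alternates between listening and serving.

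Solving a Markov decision problem with queue lengths as reward weights is also an established idea. Neely (2009) solves a weighted stochastic shortest path problem on each renewal frame. The closest result to our Proposition 1 is that of Bhambay, Vasantam and Walton (2025). For queues served by a controlled finite Markov chain, they prove that a weighted average-reward policy is throughput optimal, using fluid limits and a separation of time scales. A related principle for vector payoffs in controlled chains appears in Shimkin and Shwartz (1993).

Correcting a quadratic test function by a value function is a familiar device for queues with uncontrolled Markov modulation; see, for example, Grosof, Hong and Harchol-Balter (2024). We combine it with queue-weighted control and use a *discounted* value function. That function exists for every finite controlled chain and is Lipschitz in the weights, so a one-step calculation suffices.

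The cut argument in Section 7 is due to Hellman and Cover (1970), who used it for hypothesis testing with finite memory; see also the survey by Berg, Ordentlich and Shayevitz (2023). We give it in full, because our messages are not i.i.d.

## 5 Overview of Proof Techniques

*Item 4 (Section 7).* Noise prevents the encoder from changing the stationary law of the receiver's memory by more than a bounded factor. Hence some queue is underserved in a fixed fraction of the slots, whatever the encoder does. Counting coordinates replaces the extreme-point geometry of [XZ]. The constants in their Appendix A.2 depend on the allocation policy. Ours do not, which matters because $\rho^*_{k,v}$ is a supremum over those policies.

*Items 1 and 2 (Section 8).* For Item 2, [XZ] project a stable encoder onto queue-independent policies, perturb these to be aperiodic, and switch among them in episodes long enough for mixing. Here the Bellman equation does all of this. Its solution dominates the reward of every encoder, whatever its memory, and its maximizer depends only on the current state. Item 1 is the case of a single state.

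*Item 3 (Section 9).* In [XZ] the receiver estimates the arrival rates, and a separate stability analysis follows. Here the receiver only has to recognize the name of a schedule. Stability comes from the same proposition as before.

## 6 Preliminaries

Apart from elementary facts about Markov chains, we use one standard result (Tassiulas and Ephremides 1992, Theorem 3.1).

**Foster's criterion.** *Suppose a countable Markov chain admits a function, bounded below, whose expected one-step increment is finite everywhere and at most $-1$ outside a finite set. Then from every state the chain enters a positive recurrent class with probability one.*

### 6.1 Steering the Receiver

Fix $\psi$. Define the *receiver state* by $S(t)=(M_r(t),X(t))$ under lagged timing and $S(t)=M_r(t)$ under lag-free timing. It takes finitely many values. Given the past, $S(t-1)=s$ and $X(t)=x$, the law of $(\mathbf D(t),S(t))$ depends only on $(s,x)$. We write $\mathbb E_{s,x}$ for expectation over a pair $(\mathbf D,S')$ with this law.

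A *strategy* is any rule that chooses each signal from the past of $(S,\mathbf D)$ and independent auxiliary randomness. There is no limit on its memory.

**Definition 1.** The policy $\psi$ is *$\rho$-steerable* if, for every $\mathbf d\in\Pi$ and every initial receiver state, some strategy achieves
$$
\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E\,\mathbf D(t)\ \ge\ \rho\,\mathbf d .
$$

**Lemma 1.** *If $(\phi,\psi)$ stabilizes $\boldsymbol\lambda$, then $\liminf_T T^{-1}\sum_{t\le T}\mathbb E\,\mathbf D(t)\ge\boldsymbol\lambda$ for every initial law. In particular, $\psi$ is $\rho$-steerable whenever $0\le\rho<\rho^*(\phi,\psi)$.*

*Proof.* By (1),
$$
\frac1T\sum_{t\le T}\big(\mathbf A(t)-\mathbf D(t)\big)\le\frac{\mathbf Q(T)-\mathbf Q(0)}T .
$$
The right side has coordinates in $[-b,b]$. It tends to zero in probability, because stability makes the laws of $\mathbf Q(T)$ tight. Taking expectations proves the first claim.

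The encoder $\phi$, together with queues fed at rate $\rho\mathbf d$, is a strategy. So the second claim follows from (2). ∎

### 6.2 A Discounted Max-Weight Stability Theorem

**Proposition 1.** *Let $\psi$ be $\rho$-steerable and $0\le\rho'<\rho$. There is a function $x^*$ such that the signals $X(t)=x^*(\mathbf Q(t-1),S(t-1))$ stabilize every $\boldsymbol\lambda\in\rho'\Lambda$.*

*Proof.* Fix $\theta\in(\rho',\rho)$. For $\mathbf q\ge\mathbf 0$ put $\sigma(\mathbf q)=\max_{\mathbf d\in\Pi}\langle\mathbf q,\mathbf d\rangle$. Then $\sigma(\mathbf q)\ge\|\mathbf q\|_\infty$, and $\langle\mathbf q,\boldsymbol\lambda\rangle\le\rho'\sigma(\mathbf q)$ for $\boldsymbol\lambda\in\rho'\Lambda$.

*The discount factor.* For $0<\beta<1$ and a bounded sequence $a_t$ with running averages $\bar a_T$,
$$
(1-\beta)\sum_{t\ge1}\beta^{t-1}a_t=\sum_{T\ge1}(1-\beta)^2\,T\beta^{T-1}\,\bar a_T .
$$
The weights on the right sum to one, and each tends to zero as $\beta\uparrow1$. There are finitely many pairs $(s,\mathbf d)$. We can therefore fix one $\beta<1$ such that, for every pair, the strategy of Definition 1 started at $s$ satisfies
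$$
(1-\beta)\sum_{t\ge1}\beta^{t-1}\,\mathbb E\,\mathbf D(t)\ge\theta\,\mathbf d. \tag{3}
$$

*The policy.* Let $V_{\mathbf q}$ solve the Bellman equation
$$
V_{\mathbf q}(s)=\max_{x\in\mathcal X}\ \mathbb E_{s,x}\big[\langle\mathbf q,\mathbf D\rangle+\beta V_{\mathbf q}(S')\big]. \tag{4}
$$
The right side is a $\beta$-contraction in the maximum norm, so there is a unique solution. Let $x^*(\mathbf q,s)$ be the first maximizer in a fixed ordering of $\mathcal X$.

We need two properties of $V$. First, comparing (4) at $\mathbf q$ and $\mathbf q'$ gives $\|V_{\mathbf q}-V_{\mathbf q'}\|_\infty\le b\|\mathbf q-\mathbf q'\|_1+\beta\|V_{\mathbf q}-V_{\mathbf q'}\|_\infty$, that is,
$$
\|V_{\mathbf q}-V_{\mathbf q'}\|_\infty\le\frac{b}{1-\beta}\,\|\mathbf q-\mathbf q'\|_1. \tag{5}
$$
Second, iterating (4) shows that $V_{\mathbf q}(s)\ge\sum_{t\ge1}\beta^{t-1}\mathbb E\langle\mathbf q,\mathbf D(t)\rangle$ for every strategy started at $s$. Apply (3) with a schedule $\mathbf d$ that attains $\sigma(\mathbf q)$. This gives
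$$
(1-\beta)V_{\mathbf q}(s)\ge\theta\,\sigma(\mathbf q)\qquad\text{for all }s\text{ and all }\mathbf q\ge\mathbf 0. \tag{6}
$$

*The drift.* Define
$$
L(\mathbf q,s)=\tfrac12\|\mathbf q\|_2^2-V_{\mathbf q}(s).
$$
It is bounded below, by (5) and $V_{\mathbf 0}=0$. Take one step from $(\mathbf q,s)$ to $(\mathbf Q',S')$ with the signal $x^*(\mathbf q,s)$. Squaring (1) gives
$$
\tfrac12\mathbb E\|\mathbf Q'\|_2^2-\tfrac12\|\mathbf q\|_2^2\le\langle\mathbf q,\boldsymbol\lambda\rangle-\mathbb E\langle\mathbf q,\mathbf D\rangle+Nb^2 .
$$
Since $\|\mathbf Q'-\mathbf q\|_1\le Nb$, (5) gives $V_{\mathbf Q'}(S')\ge V_{\mathbf q}(S')-Nb^2/(1-\beta)$. With $B=Nb^2+Nb^2/(1-\beta)$, it follows that
$$
\begin{aligned}
\mathbb E L(\mathbf Q',S')-L(\mathbf q,s)
&\le B+\langle\mathbf q,\boldsymbol\lambda\rangle-\mathbb E\big[\langle\mathbf q,\mathbf D\rangle+V_{\mathbf q}(S')\big]+V_{\mathbf q}(s)\\
&=B+\langle\mathbf q,\boldsymbol\lambda\rangle-(1-\beta)\,\mathbb E V_{\mathbf q}(S')\\
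&\le B-(\theta-\rho')\|\mathbf q\|_\infty .
\end{aligned} \tag{7}
$$
The equality is (4), and the last step uses (6). All coordinates of $\mathbf W$ other than $\mathbf Q$ take finitely many values, so Foster's criterion applies. ∎

## 7 Capacity Loss on Noisy Channels

*Proof of Item 4.* Fix $\phi\in\Phi_k$ and $\psi\in\Psi_v$, with $k$ finite. With $U$ uniform, put
$$
G(m,m')=\sum_y\mathbb P\big(\psi_m(y,m,U)=m'\big),\qquad
H(m,\mathbf d)=\sum_y\mathbb P\big(\psi_a(y,m,U)=\mathbf d\big).
$$
The matrix $G/|\mathcal Y|$ is stochastic. Let $R$ be one of its closed communicating classes, and let $\pi^\circ>0$ be its stationary law on $R$. The measure $\nu(\mathbf d)=\sum_{m\in R}\pi^\circ(m)H(m,\mathbf d)$ has total mass $|\mathcal Y|\ge1$.

*An underserved queue.* The vector $(b_1,\dots,b_N)$ is not in $\Pi$, since otherwise it would be the only maximal element. So every schedule has $d_i\le b_i-1$ for some $i$, and we can fix $i$ with
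$$
\nu\{\mathbf d:d_i\le b_i-1\}\ge1/N. \tag{8}
$$
Let $0\le\rho<\rho^*(\phi,\psi)$. By (2), the system is stable at $\boldsymbol\lambda=\rho b_i\mathbf e^{(i)}$. No message takes the memory out of $R$, so $\mathbf W$ has a stationary law with $M_r\in R$. Work under this law, and let $\pi$ be the law of $M_r$.

Given $M_r(t-1)$, each of $Y(t)$ and $\widehat Y(t)$ takes every value with probability between $c$ and $1$. Hence
$$
c\,\pi(m)G(m,m')\le\mathbb P\big(M_r(t-1)=m,\,M_r(t)=m'\big)\le\pi(m)G(m,m'), \tag{9}
$$
$$
\mathbb P(\mathbf D(t)=\mathbf d)\ge c\sum_m\pi(m)H(m,\mathbf d). \tag{10}
$$

*The cut argument.* List the states $m_1,m_2,\dots$ of $R$ in nonincreasing order of $f=\pi/\pi^\circ$. Then $f(m_1)\ge1$. For $j<|R|$, cut $R$ into $E=\{m_1,\dots,m_j\}$ and $R\setminus E$. The flow $\pi^\circ(m)G(m,m')$ has the same total $\gamma$ in both directions across the cut, and $\gamma>0$ because $R$ is a communicating class. By (9) and stationarity,
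$$
c f(m_j)\gamma\le\mathbb P(M_r\text{ leaves }E\text{ in slot }t)=\mathbb P(M_r\text{ enters }E\text{ in slot }t)\le f(m_{j+1})\gamma .
$$
Thus $f(m_{j+1})\ge cf(m_j)$. Since $|R|\le2^v$, we get $\pi\ge c^{2^v-1}\pi^\circ$.

By (10), $\mathbb P(\mathbf D(t)=\mathbf d)\ge c^{2^v}\nu(\mathbf d)$. Lemma 1 and (8) now give
$$
\rho b_i\le\mathbb E D_i(t)\le b_i-c^{2^v}/N .
$$
So $\rho^*(\phi,\psi)\le1-c^{2^v}/(Nb)$. This bound does not depend on $\phi$, $\psi$ or $k$. ∎

## 8 Memoryless and Finite-Memory Receivers

*Proof of Items 1 and 2.* Let
$$
\bar\rho_v=\sup\{\rho\ge0:\text{some }\psi\in\Psi_v\text{ is }\rho\text{-steerable}\}.
$$
Lemma 1 gives $\rho^*_{k,v}\le\bar\rho_v$ for every $k$.

The rule of Proposition 1 needs $K$ bits of encoder memory. Under lag-free timing, $S=M_r$ is fed back to the encoder. Under lagged timing, the encoder stores $M_e(t)=X(t)$, and so knows $S$ after the first slot. Therefore $\rho^*_{K,v}\ge\bar\rho_v$. By monotonicity in $k$,
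$$
\rho^*_{k,v}=\bar\rho_v\qquad\text{for all }k\ge K .
$$
This proves Item 2. When $v=0$ there is no memory to update, so the two timings coincide and we may take $K=0$. This proves Item 1. ∎

## 9 Infinite-Memory Receiver

*Proof of Item 3.* It suffices to treat $k=0$. Write $\Pi=\{\mathbf d^1,\dots,\mathbf d^J\}$. Choose $x_1,x_2,y_1$ with $C_{x_1,y_1}\ne C_{x_2,y_1}$. Then the numbers
$$
p_j=\tfrac jJ\,C_{x_1,y_1}+\big(1-\tfrac jJ\big)C_{x_2,y_1},\qquad j=1,\dots,J,
$$
are distinct.

*The receiver.* Fix $n\ge3$. The memory holds a clock that divides time into frames of $n^2$ slots, and a counter, capped at $n$, that is cleared at the end of each frame. Unused memory values lead to the start of a frame.

The counter records how many of the signals sent in slots $1,3,\dots,2n-1$ of the frame reach $\psi_m$ as $y_1$. Under either timing, the count $Z$ is complete after slot $2n$. The receiver idles during the first $2n$ slots. For the rest of the frame it uses the schedule $\mathbf d^j$ whose $p_j$ is nearest to $Z/n$.

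*Steering.* To steer towards $\mathbf d^j$, send i.i.d. signals equal to $x_1$ with probability $j/J$ and to $x_2$ otherwise. In every frame after the first, $Z$ is Binomial$(n,p_j)$. By the law of large numbers, the receiver selects $\mathbf d^j$ with probability at least $1-\delta_n$, where $\delta_n\to0$. So it is $(1-2/n)(1-\delta_n)$-steerable.

This factor tends to $1$. By Proposition 1, Item 3 follows once $x^*$ is shown to need no encoder memory. Under lag-free timing that is immediate.

*Lagged timing.* We check that $x^*(\mathbf q,(m,x_0))$ does not depend on the previous signal $x_0$. Call $m$ *deaf* if the update from $m$ ignores its message. The counter is incremented only in even slots, so a value that is not deaf is always followed by a deaf one.

- If $m$ is deaf, the expectations in (4) at $s=(m,x_0)$ do not involve $x_0$. Hence neither $V_{\mathbf q}(m,x_0)$ nor $x^*$ does.
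- If $m$ is not deaf, the new signal $x$ affects neither the schedule nor the next memory value $m'$. Since $m'$ is deaf, $V_{\mathbf q}(m',x)$ does not depend on $x$ either. All signals tie in (4), and the first is sent.

Thus $x^*$ reads only $\mathbf Q(t-1)$ and $M_r(t-1)$, and it defines a policy in $\Phi_0$. ∎

## 10 Conclusion and Future Work

Once the encoder knows the receiver state, the capacity factor equals the best steering factor $\bar\rho_v$. Further encoder memory cannot help, because the Bellman equation already optimizes over all strategies.

Two questions remain. The first is whether the $\lceil\log|\mathcal X|\rceil$ bits can be dropped under lagged timing. The second is whether Item 2 extends to the partially observed variant described in Appendix A.2.

## References

Berg, T., Ordentlich, O., and Shayevitz, O. (2023). Statistical inference with limited memory: A survey. arXiv:2312.15225.

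Bhambay, S., Vasantam, T., and Walton, N. (2025). Markov decision processing networks. arXiv:2509.24541.

Grosof, I., Hong, Y., and Harchol-Balter, M. (2024). Analysis of Markovian arrivals and service with applications to intermittent overload. arXiv:2405.04102.

Hellman, M. E., and Cover, T. M. (1970). Learning with finite memory. *Annals of Mathematical Statistics* 41(3), 765–782.

Neely, M. J. (2009). Stochastic optimization for Markov modulated networks with application to delay constrained wireless scheduling. arXiv:0905.4757.

Shimkin, N., and Shwartz, A. (1993). Guaranteed performance regions in Markovian systems with competing decision makers. *IEEE Transactions on Automatic Control* 38(1), 84–95.

Tassiulas, L., and Ephremides, A. (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Transactions on Automatic Control* 37(12), 1936–1948.

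[XZ] Xu, K., and Zhong, Y. (2020). Information and memory in dynamic resource allocation. *Operations Research* 68(6), 1698–1715. arXiv:1904.08365.

## Appendix A: Modelling Conventions

### A.1 Irreducibility

[XZ] admit only policy pairs under which $\mathbf W$ is irreducible, and in their Appendix A.5 every value of $(X,M_r)$ occurs in the state space. Our upper bounds apply to such pairs. Lemma 1 needs only one stable initial state for each receiver state. In Section 7, $R$ is then the whole memory set, and the unique stationary law can be used.

The policies we construct can be made irreducible. In each slot, with probability $\eta$, let the encoder send a uniformly random signal; if it stores its signal, it stores the one actually sent. Independently, with probability $\eta$, let the receiver choose its schedule and next memory value uniformly at random.

Every one-step increment of $L$ is at most $B'(1+\|\mathbf q\|_\infty)$ in absolute value, for a constant $B'$ independent of $\boldsymbol\lambda$. So the drift in (7) changes by at most $4\eta B'(1+\|\mathbf q\|_\infty)$. For small $\eta$, all of $\rho'\Lambda$ remains stable.

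Suppose $\mathbb P(\mathbf A(t)=\mathbf 0)>0$, as holds for independent Bernoulli arrivals with rates below $1$. From any state, the perturbed chain can then empty the queues and reach any value of $(X,M_r)$ with $\mathbf Q=\mathbf A=\mathbf 0$. It therefore has exactly one closed class, on which it is irreducible and in which every value of $(X,M_r)$ occurs.

### A.2 Reusing the Same Message

Suppose $\widehat Y(t)$ is the very sample $Y(t-1)$ that was used to choose $\mathbf D(t-1)$. Then $\mathbf W$ need not be Markov. For example, take two queues, a constant signal, noisy messages in $\{1,2\}$, $\mathbf D(t)=\mathbf e^{(Y(t))}$ and $M_r(t)=Y(t-1)$. When both queues are long, $\mathbf W(t-1)$ and $\mathbf W(t)$ together determine $M_r(t+1)$, but $\mathbf W(t)$ alone does not.

The process $(\mathbf W,Y)$ is Markov, and stability can be defined through it. Our arguments then give the following.

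- **Item 1** holds unchanged, since no memory is updated.
- **Item 4** holds with the same proof. The value $M_r(t-1)$ does not involve the channel noise of slot $t-1$, so (9) and (10) remain valid.
- **Item 3** holds. The schedule chosen in Section 9 ignores the current message, so for that receiver the conditional independence of Section 2 is exact after the first slot.
- **Item 2** holds with $K=0$ if the feedback includes the message that the receiver is holding. Take $S=(M_r,Y)$ in Sections 6 and 8.

If the held message is hidden from the encoder but leaks through the queues, the encoder faces a partially observed control problem. We do not prove Item 2 for that variant. The proof in [XZ] does not cover it either, since it relies on the conditional independence of Section 2.
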